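\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}[\tfrac{1}{m}]}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A direct proof that Property FA is not a profinite property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheetham-West, Lubotzky, Reid and Spitler showed that a finitely presented,
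residually finite group with Property T can have the same profinite completion
as one that acts on a tree without a fixed point. We give a proof of their
theorem that quotes no solution of a congruence subgroup problem. The finite
quotients of both groups are found at the same time, from one identity between
$2\times 2$ matrices and the Steinberg relations for $\SL(4,\Zn)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The finite quotients of a group $\Gamma$ form an inverse system, whose limit is
the {\em profinite completion} $\widehat{\Gamma}$. A property of finitely
generated residually finite groups is called {\em profinite} if it depends only
on this completion. Aka \cite{Aka} proved that Kazhdan's Property T is not
profinite. Property T implies Serre's {\em Property FA}, which asks for a fixed
point in every action on a tree \cite{Wat}, so the following theorem of
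Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS} goes further. The purpose
of this note is to give it a simpler proof.

\begin{theorem}
\label{main}
For infinitely many pairs $(\Delta,\Gamma)$ of finitely presented, residually
finite groups, the following hold:
\begin{enumerate}
\item the profinite completions of $\Delta$ and $\Gamma$ are isomorphic;
\item $\Delta$ has Properties T and FA;
\item $\Gamma$ has neither property, and so is not isomorphic to $\Delta$.
\end{enumerate}
\end{theorem}

The difficulty lies in (1). In \cite{CLRS} it is deduced from the Congruence
Subgroup Property, which is quoted twice: from Bass, Milnor and Serre \cite{BMS}
for $\SL(4,\Z[\frac1p])$, and from the work of Raghunathan on groups of rank one
(see \cite{Rag} and the survey \cite{PR}) for $\SL_2$ over a quaternion algebra.
We replace both appeals by a single computation of about a page, Proposition
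\ref{key}. The idea is to invert enough primes that the quaternions have a unit
in every residue class of norm $1$. Gaussian elimination can then be carried out
inside an arbitrary finite quotient, and it produces the Steinberg relations.

The proof quotes four standard facts that are also used in \cite{CLRS}: finite
presentability of $S$-arithmetic groups, Property T in higher rank, strong
approximation (here only for quaternions of norm $1$), and the tree of $\SL_2$.
The one additional input is Theorem \ref{stein}, a classical statement about the
finite group $\SL(4,\Zn)$.

\medskip

\noindent Two comments will place the argument among earlier work.

\begin{enumerate}
\item The idea of comparing $\SL_4$ with a quaternionic $\SL_2$ comes from
\cite{CLRS}, as do the arguments for parts (2) and (3) of the theorem. The
conclusion of Proposition \ref{key} is a case of the known congruence subgroup
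theorems; Bak and Rehmann \cite{BR} treat special linear groups over division
algebras in particular. The plan of showing that a kernel is first central and
then trivial goes back to \cite{BMS}, and the use of units in rank one to
Mennicke \cite{Men}, Serre \cite{SerreSL2} and Vaserstein \cite{Vas}. What we
contribute is the short route to centrality in Steps 1 and 2 of the proof.

\item Bridson \cite{Bri} and Fournier-Facio \cite{FF} have shown by other methods,
based on the Rips construction, that Property FA is not profinite. Their results
do not give Theorem \ref{main}. Bridson's groups with Property FA have subgroups
of finite index without it, so they do not have Property T. The theorem of
\cite{FF} asserts neither finite presentability nor Property T.
\end{enumerate}

\section{The groups}
\label{groups}

Throughout, $m$ is a fixed positive multiple of $6$, and
$[g,h]=ghg^{-1}h^{-1}$. For a ring $R$, let $\E(2,R)$ be the group generated by
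the matrices
$$x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad
y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}\qquad(a\in R).$$
For each unit $u$ of $R$, this group contains
\begin{equation}
\label{whitehead}
w(u)=x(u)y(-u^{-1})x(u)=\begin{pmatrix}0&u\\-u^{-1}&0\end{pmatrix}
\quad\text{and}\quad w(u)w(-1)=\diag(u,u^{-1}).
\end{equation}
Let $A$ be the algebra of Hamilton quaternions over $\Q$, with basis
$1,\qi,\qj,\qi\qj$ and reduced norm $\Nrd$. Let $R_\Gamma\subset A$ be the ring of
quaternions with coordinates in $\Zm$, and let $R_\Delta=\M(2,\Zm)$. Our groups are
$$\Delta=\E(2,R_\Delta)\qquad\text{and}\qquad\Gamma=\E(2,R_\Gamma).$$

We view a $2\times2$ matrix of $2\times2$ blocks as a $4\times4$ matrix. Call the
elementary $4\times 4$ matrix $e_{ij}(t)$ {\em upper} if $i\le2<j$, {\em lower} if
$j\le2<i$, and {\em inner} otherwise. If $\epsilon_{\mu\nu}$ denotes a $2\times2$
matrix unit, the upper ones are $x(t\epsilon_{i,j-2})$ and the lower ones are
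$y(t\epsilon_{i-2,j})$. An inner one can be written as
\begin{equation}
\label{inner}
e_{ij}(t)=[e_{ik}(t),e_{kj}(1)]\qquad(k\ne i,j),
\end{equation}
where one entry of the commutator is upper and the other is lower. Hence
$\E(2,\M(2,C))=\SL(4,C)$ whenever the latter is generated by elementary matrices,
as it is for $C=\Zm$ and $C=\Zn$. In particular $\Delta=\SL(4,\Zm)$.

\begin{lemma}
\label{delta}
$\Delta$ is a finitely presented group with Properties T and FA.
\end{lemma}

\begin{proof}
Every $S$-arithmetic subgroup of a reductive $\Q$-group is finitely presented
\cite[Theorem 5.11]{PlatR}, and $\Delta$ is such a subgroup. It is a lattice in
$\SL(4,\R)\times\prod_{p\mid m}\SL(4,\Q_p)$. Each factor has Property T, which
passes to finite products and to lattices \cite[III.5.6, III.2.10, III.2.12]{Mar}
and implies Property FA \cite{Wat}.
\end{proof}

\subsection{The quaternionic group}

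\begin{lemma}
\label{gamma}
$\Gamma$ is finitely presented.
\end{lemma}

\begin{proof}
Write $R=R_\Gamma$. Let $\Lambda\le\GL(2,R)$ consist of the matrices that have
determinant $1$ once $A$ is embedded in $\M(2,\mathbb{C})$. This is an
$S$-arithmetic subgroup of a semisimple $\Q$-group, so it is finitely presented by
the theorem just quoted. It is enough to show that $\Gamma$ has finite index in
$\Lambda$.

Since $m$ is even, $R=\mathcal{O}[\frac1m]$, where $\mathcal{O}$ is the Hurwitz
order. This order is Euclidean: if $a,c\in\mathcal{O}$ and $c\ne0$, then
$\Nrd(a-qc)<\Nrd(c)$ for some $q\in\mathcal{O}$. Given $g\in\GL(2,R)$, apply the
Euclidean algorithm to its first column, with denominators cleared. This makes $g$
upper triangular by left multiplication with an element of $\Gamma$. The diagonal
entries are then units, so by \eqref{whitehead} we have $g\in\Gamma\,d(u)$ for some
unit $u$, where $d(u)=\diag(u,1)$. The same algorithm over $\Z[\qi]$ shows that
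$\Gamma$ contains $\SL(2,\Zm[\qi])$.

Diagonal matrices normalize $\Gamma$, so $\Gamma$ is normal in $\GL(2,R)$. The
quotient is abelian, because modulo $\Gamma$ the matrix $d(u)$ equals
$\diag(1,u)$, which commutes with every $d(v)$. The subgroup $\Lambda/\Gamma$
consists of the classes of the $d(u)$ with $\Nrd(u)=1$. Write such a $u$ as
$z_1+z_2\qj$ with $z_1,z_2\in\Zm[\qi]$. Then $\qi u\qi^{-1}=z_1-z_2\qj$, and
$$\begin{pmatrix}1&\qj\\1&-\qj\end{pmatrix}
\begin{pmatrix}z_1&z_2\\-\bar z_2&\bar z_1\end{pmatrix}
=\begin{pmatrix}\qi u\qi^{-1}&0\\0&u\end{pmatrix}
\begin{pmatrix}1&\qj\\1&-\qj\end{pmatrix}.$$
On the left, the first matrix is invertible because $2$ is a unit, and the second
lies in $\SL(2,\Zm[\qi])\le\Gamma$. So $\diag(\qi u\qi^{-1},u)\in\Gamma$, that is,
$d(u)^2\in\Gamma$. Thus $\Lambda/\Gamma$ is a finitely generated abelian group of
exponent at most $2$, and it is finite.
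\end{proof}

\subsection{Congruence quotients}
\label{congruence}

For the rest of \S\ref{groups}, $R$ denotes either of $R_\Delta$ and $R_\Gamma$,
and $n$ is a positive integer prime to $m$.

For each prime $p\nmid m$, fix an isomorphism $R\otimes\Z_p\cong\M(2,\Z_p)$. For
$R_\Gamma$, one is obtained by choosing $r,s\in\Z_p$ with $r^2+s^2=-1$ and sending
$\qi$ and $\qj$ to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}r&s\\s&-r\end{smallmatrix}\right)$; it turns $\Nrd$ into
the determinant. These choices give compatible identifications
$R/nR=\M(2,\Zn)$, and so compatible epimorphisms
$$\rho_n:\E(2,R)\to\SL(4,\Zn).$$

\begin{lemma}
\label{units}
Every element of $\SL(2,\Zn)$ is the reduction of a unit of $R$.
\end{lemma}

\begin{proof}
For $R_\Delta$, write the element as a product of elementary matrices and lift
them. For $R_\Gamma$ we use strong approximation \cite[Theorem 7.12]{PlatR}: if $A$
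splits at some place of a finite set $S\ni\infty$, then its elements of norm $1$
are dense in the group of norm $1$ ad\`eles of $A$ away from $S$. Take
$S=\{\infty\}\cup\{p:p\mid m\}$, which contains the split place $3$. It follows
that the elements of norm $1$ in $R_\Gamma$, which are units, are dense in
$\prod_{p\nmid m}\SL(2,\Z_p)$. This product maps onto $\SL(2,\Zn)$.
\end{proof}

We also need two facts about the finite group $\SL(4,\Zn)$. They are due to Stein,
and extend theorems of Steinberg over fields.

\begin{theorem}
\label{stein}
Let $n$ be prime to $6$.
\begin{enumerate}
\item[(a)] $\SL(4,\Zn)$ is presented by the generators $e_{ij}(t)$ and the
Steinberg relations
\begin{align*}
e_{ij}(s)e_{ij}(t)&=e_{ij}(s+t),\\
[e_{ij}(s),e_{jk}(t)]&=e_{ik}(st)&&(i\ne k),\\
[e_{ij}(s),e_{kl}(t)]&=1&&(j\ne k,\ i\ne l).
\end{align*}
\item[(b)] An epimorphism from a perfect group onto $\SL(4,\Zn)$ with central
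kernel is an isomorphism.
\end{enumerate}
\end{theorem}

Part (a) is the vanishing of $K_2(4,\Zn)$. This group is generated by Steinberg
symbols \cite[Theorem 2.13]{Stein73}. Modulo a power of an odd prime the units form
a cyclic group, and the symbols vanish by the same calculation as for a finite
field \cite[\S9]{Mil}. Given (a), part (b) says that the Steinberg group is
centrally closed \cite[Theorem 5.3]{Stein71}; see also \cite{vdKS}.

\subsection{There are no other finite quotients}

\begin{proposition}
\label{key}
Every normal subgroup $N$ of finite index in $\E(2,R)$ contains $\ker\rho_n$ for
some $n$ prime to $m$.
\end{proposition}

\begin{proof}
The index $n$ of $N$ satisfies $x(nR),y(nR)\subset N$. Since $m$ is a unit of $R$,
we may remove from $n$ the primes that divide $m$. After replacing $N$ by
$N\cap\ker\rho_n$, we have a finite group $F=\E(2,R)/N$ and an epimorphism
$$\rho:F\to\SL(4,\Zn).$$
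We must show that $\rho$ is injective.

Put $M=\M(2,\Zn)$. The maps $x$ and $y$ induce homomorphisms $x,y:M\to F$, whose
images generate $F$. Let $H\le F$ be the image of the group of diagonal matrices
in $\E(2,R)$, and let $Z=H\cap\ker\rho$. Conjugation by $\diag(u,v)$ sends $x(a)$
to $x(uav^{-1})$ and $y(a)$ to $y(vau^{-1})$. Therefore $Z$ is central in $F$, and
$$P^+=H\,x(M)\qquad\text{and}\qquad P^-=H\,y(M)$$
are subgroups of $F$. An element of $P^\pm$ whose image under $\rho$ is block
diagonal lies in $H$. In particular $P^\pm\cap\ker\rho=Z$.

\medskip

\noindent{\em Step 1: if $b=t\epsilon_{\mu\nu}$ and $a\in M$ has $a_{\nu\mu}=0$,
then $y(b)^{-1}x(a)y(b)\in P^+$.}

For fixed $b$, the $a\in M$ that satisfy the conclusion form an additive group.
The matrices with $a_{\nu\mu}=0$ are additively generated by those among them of
determinant $1$. Indeed, when $(\nu,\mu)=(2,1)$ the three matrices $1$,
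$1+\epsilon_{12}$ and $\diag(2,\frac12)$ suffice, since
$2\,\diag(2,\frac12)-1=3\epsilon_{11}$ and $3$ is invertible. The other cases
follow on multiplying by
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on one or both sides.
So we may assume that $\det a=1$.

Since $a_{\nu\mu}=0$, we have $bab=0$, and $1+ab$ is an elementary matrix. By
Lemma \ref{units} we can lift $a$ and $1+ab$ to units $\alpha$ and $u$ of $R$. Then
$\beta=\alpha^{-1}(u-1)$ is a lift of $b$, and
$$x(\alpha)\,y(\beta)=\begin{pmatrix}u&\alpha\\\beta&1\end{pmatrix}
=y(\beta u^{-1})\begin{pmatrix}u&0\\0&\alpha^{-1}u^{-1}\alpha\end{pmatrix}
x(u^{-1}\alpha).$$
The diagonal factor lies in $\E(2,R)$ because all the others do. Moreover
$\beta u^{-1}$ reduces to $b$, because $b(1+ab)=b$. In $F$ the identity therefore
gives $x(a)y(b)\in y(b)P^+$, as required.

\medskip

\noindent{\em Step 2: $\ker\rho=Z$.}

Lift each upper or lower $e_{ij}(t)$ to the element $x(t\epsilon_{i,j-2})$ or
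$y(t\epsilon_{i-2,j})$ of $F$, and call this lift $\tilde e_{ij}(t)$. Since
$[x(a),y(b)]=x(a)\cdot y(-b)^{-1}x(-a)y(-b)$, Step 1 shows that
\begin{equation}
\label{mixed}
[\tilde e_{ij}(s),\tilde e_{kl}(t)]\in P^+
\quad\text{if one is upper, the other is lower, and }(k,l)\ne(j,i).
\end{equation}
In particular, \eqref{inner} gives each inner $e_{ij}(t)$ a lift
$\tilde e_{ij}(t)\in P^+$. This lift lies in $H$, as its image is block diagonal.

Now evaluate a Steinberg relator on the lifts. The result lies in $\ker\rho$. If
the relator involves no lower generator, the result lies in $P^+$, and if it
involves no upper generator, it lies in $P^-$. If it involves both kinds, then it
is a commutator as in \eqref{mixed}, possibly multiplied by the inverse of an inner
generator, and the result again lies in $P^+$. So every relator evaluates into
$P^\pm\cap\ker\rho=Z$.

By Theorem \ref{stein}(a), the lifts define a homomorphism $\SL(4,\Zn)\to F/Z$. It
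is onto because $x(M)$ and $y(M)$ generate $F$. Hence $|F/Z|\le|F/\ker\rho|$, and
$\ker\rho=Z$.

\medskip

\noindent{\em Step 3: $Z=1$.}

By \eqref{whitehead}, $\E(2,R)$ contains $h=\diag(2,\frac12)$. We have
$[h,x(a)]=x(3a)$ and $[h^{-1},y(a)]=y(3a)$, and $3$ is a unit of $R$. So $\E(2,R)$
is perfect, and so is $F$. The kernel of $\rho$ is central by Step 2, and Theorem
\ref{stein}(b) shows that it is trivial.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}
\label{finish}

For both rings the subgroups $\ker\rho_n$ have trivial intersection, so $\Delta$
and $\Gamma$ are residually finite. They are finitely presented by Lemmas
\ref{delta} and \ref{gamma}, and Proposition \ref{key} gives
$$\widehat{\Delta}\;\cong\;\varprojlim_{(n,m)=1}\SL(4,\Zn)\;\cong\;\widehat{\Gamma}.$$
This proves (1), and Lemma \ref{delta} gives (2). The non-abelian simple quotients
of the groups in this inverse system are the groups $\PSL(4,\mathbb{F}_p)$ with
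$p\nmid m$, which are pairwise non-isomorphic. So the completion determines the
primes that divide $m$, and varying $m$ gives infinitely many distinct pairs. It
remains to prove (3).

\subsection{The action on a tree}

The algebra $D=A\otimes\Q_2$ is a division algebra, with discrete valuation
$\mathrm{ord}_2\circ\Nrd$. Let $\mathcal{O}_2$ be its valuation ring. The element
$\pi=1+\qi$ is a uniformizer, and $2\mathcal{O}_2=\pi^2\mathcal{O}_2$. We use the
tree $X$ of \cite[Chapter II, \S1]{Trees}, whose construction does not require the
field to be commutative. Its vertices are the $\mathcal{O}_2$-lattices in the right
$D$-vector space $D^2$, taken up to right multiplication by $D^\times$. Two
vertices are adjacent if they have representatives $L'\subset L$ with $L/L'$
simple. The group $\Gamma\le\GL(2,D)$ acts on $X$ from the left.

\begin{lemma}
\label{tree}
$\Gamma$ acts on $X$ without inversions and without a fixed point.
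\end{lemma}

\begin{proof}
The lattices $L_r=\pi^r\mathcal{O}_2\oplus\mathcal{O}_2$, for $r\in\Z$, represent
the consecutive vertices of a line in $X$. Each generator $x(a)$ or $y(a)$
stabilizes some $L_r$. So $\Gamma$ preserves the two classes of the bipartition of
$X$, and inverts no edge. The element $h=\diag(2,\frac12)$ of $\Gamma$ satisfies
$hL_r=L_{r+4}\pi^{-2}$, so it translates the line through distance $4$. If $h$
fixed a point of $X$, it would also fix the nearest point on the line, which is
impossible.
\end{proof}

Thus $\Gamma$ fails Property FA, and by \cite{Wat} it fails Property T. This proves
(3), and Theorem \ref{main} follows. \qed

\section{Final remarks}
\label{final}

Step 3 shows that $\Gamma$ is perfect, so Lemma \ref{tree} and
\cite[Chapter I, Theorem 15]{Trees} make it a non-trivial amalgam. We therefore
also recover the observation of \cite{CLRS} that splitting as an amalgam is not a
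profinite property.

The primes $2$ and $3$ have separate roles. The algebra $A$ ramifies at $2$, which
provides the tree. It splits at $3$, which provides the units of Lemma
\ref{units}. In the examples of \cite{CLRS} only the ramified prime $p$ is
inverted. The unit group of the quaternion ring is then virtually cyclic, and Lemma
\ref{units} fails. For this reason our argument does not recover the further result
of \cite{CLRS} that $\SL(4,\Z[\frac1p])$ is not profinitely rigid. It gives the
corresponding statement for $\SL(4,\Zm)$ whenever $6$ divides $m$.

\end{document}
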